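# Almost-global synchronization and strange attractors in a Kuramoto model with conformists and contrarians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical Kuramoto oscillators, of which a fraction $p$ are conformists, attracted to the mean field, and the rest are more weakly coupled contrarians, repelled by it. Hong and Strogatz analyzed this model on a special submanifold of the infinite-$N$ system and saw possibly chaotic motion elsewhere. We treat finite $N$ and general initial conditions. Above their critical fraction $p_c$, we prove that almost every solution converges to two antipodal clusters. In their traveling-wave region below $p_c$, the conformists almost surely synchronize, but the population does not lock unless the contrarians are very few. For every $p$ slightly below $p_c$ and all large $N$, a set of initial conditions of positive measure is drawn to strange attractors. The proofs use no numerical input.

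## I. INTRODUCTION

When identical oscillators in the Kuramoto model [1] are all attracted to their mean field, the dynamics is a gradient flow and almost every solution synchronizes [2–4]. If some of them are repelled instead, the interactions become nonreciprocal, and the motion need never stop.

Hong and Strogatz [5,6] proposed a minimal model of this situation. In the frame rotating at the common natural frequency, it reads

$$\dot\phi_j=\frac{K_j}{N}\sum_{l=1}^N\sin(\phi_l-\phi_j),\qquad j=1,\dots,N. \tag{1}$$

There are $m=pN$ conformists with $K_j=k>0$, and $n=qN$ contrarians with $K_j=-1$, where $q=1-p$. The value $-1$ fixes the unit of time. The coupling parameter of Ref. [6] is $C=k/(k+1)$. Throughout we take $k>1$, or $C>1/2$, which is the range in which traveling waves occur. Note that

$$p>1-C\iff pk>q,\qquad\qquad p>C\iff p>kq .$$

The analysis in Ref. [6] concerns linear stability at $N=\infty$ on the Poisson, or Ott–Antonsen [7], submanifold. For $p>p_c=C$ the stable state there is the $\pi$-state, in which the two subpopulations form antipodal point clusters. For $1-C<p<C$ it is a traveling wave. Off the submanifold, simulations produced trajectories that were described as quasiperiodic or possibly chaotic.

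The closest later study is by Burylko, Kazanovich and Borisyuk [8]. They described invariant manifolds of the finite system and found a further dynamical mode, and they reported chaos after adding a phase lag. Crnkić and Jaćimović [9] examined the motion of individual oscillators within the traveling wave. Chaos has also been observed numerically in two populations with phase lags [10], and proved for four oscillators whose coupling has higher harmonics [11]. As far as we know, neither the fate of a typical solution of Eq. (1) nor the existence of chaos in it has been established.

We address both questions. Let $D_1$ and $D_2$ be the diameters of the two subpopulations, regarded as sets of points $e^{i\phi_j}$ in the plane.

**Theorem 1.** *Let $p>1-C$ and $m,n\ge3$. For Lebesgue-almost every initial condition:*

*(a) $D_1(t)=O(e^{-\kappa t})$ for every $\kappa<\min\{pk-q,\;p(k-1)\}$.*

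*(b) If $p>C$, the phase differences converge to those of the $\pi$-state.*

*(c) If $p<C$ and $n>2C/(2C-1)$, the phase differences do not converge.*

*The bound in (c) is sharp: if $p<C$ and $n<2C/(2C-1)$, there is an asymptotically stable locked state.*

Call an initial condition *chaotic* if the time average of every continuous function of the phase differences converges to its mean under one ergodic invariant probability measure of positive entropy. By Ruelle's inequality, such a measure has a positive Lyapunov exponent.

**Theorem 2.** *For each $C\in(1/2,1)$ there is $p_*<C$ with the following property. For every closed interval $P\subset(p_*,C)$ there is $N_0$ such that, whenever $N\ge N_0$ and $p\in P$, the chaotic initial conditions of Eq. (1) have positive Lebesgue measure in the $N$-torus.*

The measures we construct are Sinai–Ruelle–Bowen (SRB) measures on Hénon-like strange attractors. Together, the theorems show that $p_c$ is the exact upper threshold for chaos of positive probability in large populations.

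## II. DIMENSIONAL REDUCTION

Put $z_j=e^{i\phi_j}$, $Z=N^{-1}\sum_j z_j$, $R=|Z|$ and $f_j=\operatorname{Im}(Z\bar z_j)$. Then

$$\dot\phi_j=K_jf_j,\qquad \dot z_j=\tfrac12K_j\,(Z-\bar Zz_j^2),\qquad \sum_jf_j=0. \tag{2}$$

For two members of a subpopulation with coupling $K$, subtraction gives

$$\frac{d}{dt}\log|z_i-z_j|=-\frac K2\operatorname{Re}\big[\bar Z(z_i+z_j)\big]. \tag{3}$$

Each subpopulation is moved by a time-dependent Möbius map of the disk [2,12,13]. Discard the null set on which two members of a subpopulation coincide. What remains is foliated by six-dimensional invariant leaves, labelled by cross-ratios. Any three phases from each subpopulation serve as coordinates on a leaf.

A Möbius map $g$ multiplies the chord $|z_a-z_b|$ by $|g'(z_a)g'(z_b)|^{1/2}$. Hence the volume

$$d\mu_s=\frac{d\phi_a\,d\phi_b\,d\phi_c}{|z_a-z_b|\,|z_b-z_c|\,|z_c-z_a|}$$

for a triple from subpopulation $s$ is Möbius invariant. It is the Haar measure, so it depends on the chosen triple only through a constant factor.

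The part of the vector field that moves subpopulation $s$ is $K[(\operatorname{Re}Z)E_1+(\operatorname{Im}Z)E_2]$, where

$$E_1=-\sum_{j\in s}\sin\phi_j\,\partial_j,\qquad E_2=\sum_{j\in s}\cos\phi_j\,\partial_j .$$

These two fields generate Möbius maps and therefore preserve $\mu_s$. The divergence of this part is consequently

$$K\,(E_1\operatorname{Re}Z+E_2\operatorname{Im}Z)=\frac KN\sum_{j\in s}(\sin^2\phi_j+\cos^2\phi_j).$$

This equals $pk$ for the conformists and $-q$ for the contrarians. Thus the flow $\varphi_t$ changes the volume $\mu=\mu_1\times\mu_2$ at a constant rate on every leaf:

$$\mu(\varphi_tB)=e^{(pk-q)t}\mu(B). \tag{4}$$

We will also need the reduced equations when the conformists share a single phase $\phi_0$. Write the contrarians in Watanabe–Strogatz form,

$$z_j=e^{i\Phi}\,\frac{r-b_j}{1-rb_j},\qquad b_j=e^{i(\psi_j-\Psi)},\qquad 0<r<1, \tag{5}$$

with constants $\psi_j$ whose empirical distribution is $\nu$. The contrarian order parameter is $e^{i\Phi}\zeta$, where

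$$\zeta=r-(1-r^2)\sum_{l\ge1}r^{l-1}e^{-il\Psi}\int e^{il\psi}\,d\nu(\psi). \tag{6}$$

Substitute Eq. (5) into Eq. (2), compare coefficients of $1,z_j,z_j^2$, and set $\delta=\Phi-\phi_0$. The result is

$$\begin{aligned}
\dot r&=-\frac{1-r^2}{2}\,(p\cos\delta+q\operatorname{Re}\zeta),\\
\dot\Psi&=\frac{1-r^2}{2r}\,(p\sin\delta-q\operatorname{Im}\zeta),\\
\dot\delta&=\frac{1+r^2}{2r}\,(p\sin\delta-q\operatorname{Im}\zeta)-kq\operatorname{Im}(\zeta e^{i\delta}).
\end{aligned}\tag{7}$$

These equations make sense for any probability measure $\nu$. The uniform measure gives $\zeta=r$ and recovers the traveling-wave equations of Ref. [6].

## III. ANALYSIS OF THE FULL SYSTEM

In this section we prove Theorem 1.

### A. Synchronized conformists

Fix a compact subset $B$ of a leaf. By Eq. (3), all chords within a subpopulation are at least a constant times $e^{-kt}$ on $\varphi_tB$.

Choose two conformists $a,b$ and a third one $c$. Then

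$$|z_a-z_b|\,d\mu_1=\frac{d\phi_a\,d\phi_b\,d\phi_c}{|z_a-z_c|\,|z_b-z_c|},$$

whose integral over the region allowed by this lower bound is $O((1+t)^2)$. The same holds for contrarians. Summing over pairs and using Eq. (4), we obtain

$$\int_BD_1(t)D_2(t)\,d\mu=e^{-(pk-q)t}\int_{\varphi_tB}D_1D_2\,d\mu=O\big((1+t)^4e^{-(pk-q)t}\big).$$

Multiply by $e^{\kappa_1t}$, with $\kappa_1<pk-q$, and sum over integer $t$. The sum is finite, so for almost every point of $B$,

$$D_1(t)D_2(t)=O(e^{-\kappa_1t}). \tag{8}$$

Equation (3) extends the bound to noninteger times. Fubini's theorem extends it to almost every point of the $N$-torus.

It remains to show that the contrarians cannot account for all of this decay. Every contrarian satisfies

$$\operatorname{Re}(\bar Zz_j)\ge-p+q(1-D_2^2/2).$$

By Eq. (3), each contrarian chord therefore has logarithmic derivative at least $-(p-q)-qD_2^2/2$. Given $\kappa_2>\max\{p-q,0\}$, this exceeds $-\kappa_2$ whenever $D_2$ is below a fixed threshold. Hence $D_2(t)\ge\text{const}\cdot e^{-\kappa_2t}$ with a positive constant.

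Dividing Eq. (8) by this bound proves part (a), because

$$pk-q-\max\{p-q,0\}=\min\{pk-q,\;p(k-1)\}>0 .$$

### B. Locked states

Suppose $p\ne C$. Equation (2) gives $\sum_j\dot\phi_j/K_j=0$, whereas $\sum_j1/K_j=N(p-kq)/k\ne0$. A state in which all oscillators move at the same speed must therefore be at rest.

Every rest state either has $R=0$ or is *polar*, meaning that $z_j=\sigma_jZ/R$ with $\sigma_j=\pm1$. Up to rotation, there are finitely many polar states.

Consider a solution obeying (a), with distinct conformists, for which all $\dot\phi_j\to0$. Its limit set in the space of phase differences is connected and consists of rest states. So either $R\to0$ or the solution converges to a single polar state. The first case is impossible: by Eq. (3), it would prevent $D_1$ from decaying exponentially.

A fixed point with an eigenvalue of positive real part attracts only a null set, by the center-stable manifold theorem [14]. We therefore look for polar states without such an eigenvalue. The Jacobian at a polar state is

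$$\frac{\partial\dot\phi_j}{\partial\phi_l}=\frac{K_j\sigma_j\sigma_l}{N}-RK_j\sigma_j\,\delta_{jl}.$$

A perturbation that splits a cluster with common $(K,\sigma)$, while preserving its mean phase, has eigenvalue $-RK\sigma$. The synchronized conformists must thus have $\sigma=+1$, and at most one contrarian can have $\sigma=+1$. Two candidates remain:

- the $\pi$-state, with $R=p-q$;
- the *solitary state*, in which one contrarian joins the conformists, with $R=p-q+2/N$.

Solitary states are familiar from related models [15], and we claim no novelty for the state itself.

For both candidates the splitting eigenvalues are negative. The other eigenvalues describe rigid motions of clusters of sizes $N_c$. They are the roots of

$$\prod_c(\Lambda+RK_c\sigma_c)\left[1-\frac1N\sum_c\frac{N_cK_c}{\Lambda+RK_c\sigma_c}\right].$$

One root is zero and corresponds to rotation. For the $\pi$-state the other root is $kq-p$. For the solitary state the other two satisfy

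$$\Lambda^2-\frac{n(k-1)-2k}{N}\,\Lambda+R\,(kq-p)=0. \tag{9}$$

Now let $p<C$, and note that $2k/(k-1)=2C/(2C-1)$. If $n$ exceeds this number, both candidates are unstable whenever they exist. Convergence of the phase differences would force $\dot\phi_j\to0$, so part (c) follows.

If instead $n<2k/(k-1)$, then $m>n/k>n-2$. The solitary state therefore exists, since its $R$ is positive. Equation (9) shows that it is asymptotically stable modulo rotation, which proves the sharpness assertion.

### C. The $\pi$-state

Let $p>C$, and write $\langle\cdot\rangle_s$ for an average over subpopulation $s$. Equation (2) gives

$$\frac12\frac{dR^2}{dt}=pk\langle f^2\rangle_1-q\langle f^2\rangle_2,\qquad p\langle f\rangle_1=-q\langle f\rangle_2 .$$

Since $\langle f^2\rangle_1\le\langle f\rangle_1^2+D_1^2$ and $\langle f\rangle_2^2\le\langle f^2\rangle_2$, it follows that

$$\frac12\frac{dR^2}{dt}\le pkD_1^2-\frac qp\,(p-kq)\,\langle f^2\rangle_2 .$$

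The first term is integrable by (a), and $R$ is bounded. Hence $\langle f^2\rangle_2$ is integrable, and so is $\langle f^2\rangle_1$. The $f_j$ have bounded derivatives, so they all tend to zero.

Section III B now applies. The constant term in Eq. (9) is negative, making the solitary state a saddle. Only the $\pi$-state remains, which proves part (b).

## IV. ANALYSIS OF THE REDUCED SYSTEM

We turn to Theorem 2. The mechanism is that, near $p_c$, the distribution $\nu$ acts as a periodic force on a weakly damped collective oscillation. Since $\nu$ is set by the initial condition, we are free to choose this force.

### A. Slow equations near $p_c$

Let

$$\rho(u)=1+2\operatorname{Re}\sum_{j=1}^dc_je^{-2\pi iju/T}$$

be a positive trigonometric polynomial, whose coefficients may depend smoothly on a parameter $\lambda\in[-1,1]$. For $1/2<p<C$, define

$$\varepsilon^2=\frac{kq}{p}-1,\qquad L=\Big\lfloor\frac{2\pi}{T\varepsilon}\Big\rfloor,\qquad d\nu=\rho\Big(\frac{LT\psi}{2\pi}\Big)\frac{d\psi}{2\pi}.$$

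Thus $\varepsilon\to0$ as $p\to C$, and the density of $\nu$ repeats $L$ times around the circle.

Let $\delta_0\in(\pi/2,\pi)$ satisfy $\cos\delta_0=-q/p$. Put $\Omega=p\sin\delta_0=\sqrt{p-q}$, which stays bounded away from zero as $p\to C$. Introduce new variables by

$$r=1-\varepsilon^2v,\qquad \delta=\delta_0-\varepsilon w,\qquad u=\frac{LT}{2\pi}\Psi .$$

All error terms below are uniform on compact subsets of $v>0$, together with their derivatives in $u,v,w,\lambda$.

Only the terms $l=jL$ survive in Eq. (6), and $r^{jL-1}=1+O(\varepsilon)$. Hence

$$\operatorname{Re}\zeta=1-\varepsilon^2v\rho(u)+O(\varepsilon^3),\qquad \operatorname{Im}\zeta=O(\varepsilon^2). \tag{10}$$

Because $(1+r^2)/2r=1+O(\varepsilon^4)$, the last line of Eq. (7) becomes

$$\dot\delta=(p-kq\operatorname{Re}\zeta)\sin\delta-q\,(1+k\cos\delta)\operatorname{Im}\zeta+O(\varepsilon^4).$$

Here $1+k\cos\delta=O(\varepsilon)$, so the term containing $\operatorname{Im}\zeta$ is $O(\varepsilon^3)$. We also have

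$$p-kq\operatorname{Re}\zeta=p\varepsilon^2(v\rho-1)+O(\varepsilon^3),\qquad p\cos\delta+q\operatorname{Re}\zeta=\Omega\varepsilon w+O(\varepsilon^2).$$

Finally, $LT/2\pi=\varepsilon^{-1}[1+O(\varepsilon)]$. Equation (7) therefore reads

$$\begin{aligned}
\dot u&=\varepsilon\Omega\,[\,v+O(\varepsilon)\,],\\
\dot v&=\varepsilon\Omega\,[\,vw+O(\varepsilon)\,],\\
\dot w&=\varepsilon\Omega\,[\,1-v\rho(u)+O(\varepsilon)\,].
\end{aligned}\tag{11}$$

The right sides are exactly $T$-periodic in $u$. Use $u$ as the independent variable, and let $F_\varepsilon$ be the map from $u=0$ to $u=T$. As $\varepsilon\to0$, it converges with all derivatives to the period map $F_0$ of

$$\frac{dv}{du}=w,\qquad \frac{dw}{du}=\frac1v-\rho(u). \tag{12}$$

This is a forced singular oscillator of the type studied by Lazer and Solimini [16]. Its variables are macroscopic: $v$ measures the spread of the contrarians, and $R^2=p-q+2q\Omega\varepsilon w+O(\varepsilon^2)$.

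### B. A homoclinic tangency

We say that a family of surface maps, with parameter $\lambda$, has *property (T)* if at some $\lambda_*\in(-1,1)$:

- it has a saddle fixed point with multipliers $0<\Lambda_s<1<\Lambda_u$;
- the stable and unstable manifolds of this point have a quadratic tangency, which unfolds with nonzero speed in $\lambda$.

Property (T) persists under $C^3$-small perturbations of the family near the closure of the homoclinic orbit. This follows from the implicit function theorem and the continuous dependence of compact pieces of invariant manifolds [17].

We now construct $\rho_\lambda$ so that $F_0$ has property (T). Begin with the modulated pendulum

$$\frac{d^2\chi}{d\tau^2}=[1+\eta\,h_\lambda(\tau)]\sin\chi,\qquad \chi\in\mathbb R/2\pi\mathbb Z, \tag{13}$$

where

$$h_\lambda(\tau)=\frac{\sin2\tau}{a_2}-(1+\lambda)\frac{\sin\tau}{a_1},\qquad a_j=\frac{2\pi j^2}{\sinh(\pi j/2)} .$$

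At $\eta=0$, the saddle $\chi=0$ has a homoclinic loop along which $1-\cos\chi=2\operatorname{sech}^2\tau$. Using $\int_{-\infty}^\infty\operatorname{sech}^2\tau\cos j\tau\,d\tau=\pi j/\sinh(\pi j/2)$, we find the Melnikov function

$$M(\tau_0,\lambda)=-2\int_{-\infty}^{\infty}\operatorname{sech}^2\tau\;h_\lambda'(\tau+\tau_0)\,d\tau=(1+\lambda)\cos\tau_0-\cos2\tau_0 .$$

At $(\tau_0,\lambda)=(0,0)$,

$$M=\partial_{\tau_0}M=0,\qquad \partial_{\tau_0}^2M=3,\qquad \partial_\lambda M=1 .$$

The splitting of the invariant manifolds is $\eta[M+O(\eta)]$, with derivatives, up to a nonvanishing factor [18]. By the implicit function theorem, the period map of Eq. (13) has property (T) for small $\eta>0$. Fix such an $\eta$.

Next we realize this pendulum inside a resonance of Eq. (12). That equation has Hamiltonian

$$H_0+(\rho-1)v,\qquad H_0=\tfrac12w^2+v-\log v .$$

All nonconstant orbits of $H_0$ are closed. Let $(I,\theta)$ be action-angle variables, with $\theta=0$ at the maximum of $v$, and let $\omega(I)$ be the frequency.

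The unforced motion satisfies $d^2v/du^2>-1$, so its period diverges as the amplitude grows. Hence $\omega$ is not constant, and we can choose $I_0$ with $\omega'(I_0)\ne0$. The function $v(I_0,\theta)$ is even in $\theta$ and decreasing on $(0,\pi)$. Its first Fourier coefficient is therefore positive:

$$V=\frac2\pi\int_0^\pi v\cos\theta\,d\theta=-\frac2\pi\int_0^\pi v_\theta\sin\theta\,d\theta>0 .$$

For a large integer $\ell$, put $\alpha=\omega(I_0)/\ell$ and $A=2/[\omega'(I_0)V]$. Choose

$$\rho_\lambda(u)=1+A\alpha^2\,[1+\eta\,h_\lambda(\alpha u)]\cos(\ell\alpha u). \tag{14}$$

For large $\ell$ this is a positive trigonometric polynomial with mean one and period $T=2\pi/\alpha$. In the variables $\tau=\alpha u$, $\chi=\theta-\ell\tau$ and $J=(I-I_0)/\alpha$, Hamilton's equations become

$$\begin{aligned}
\frac{d\chi}{d\tau}&=\omega'(I_0)J+O(\alpha),\\
\frac{dJ}{d\tau}&=-A\,[1+\eta h_\lambda(\tau)]\cos(\ell\tau)\,v_\theta(I_0,\chi+\ell\tau)+O(\alpha).
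\end{aligned}$$

The average of the second line over the fast angle $\ell\tau$ is $\tfrac12AV[1+\eta h_\lambda]\sin\chi$. By our choice of $A$, the averaged system is exactly Eq. (13).

To justify the averaging, let $U$ be the antiderivative of the oscillating part with respect to the fast angle, vanishing when that angle is zero. Replace $J$ by $J-U/\ell$. This substitution is the identity at $\tau=0$ and $\tau=2\pi$. It leaves errors $O(1/\ell)$, with all derivatives in $(\chi,J,\lambda)$, on compact sets.

Thus, in these coordinates, $F_0$ converges to the period map of Eq. (13) as $\ell\to\infty$. Fix $\ell$ large enough that $F_0$ has property (T). By Sec. IV A, $F_\varepsilon$ also has it for all sufficiently small $\varepsilon$.

### C. Dissipation

The limiting map $F_0$ preserves area, so it cannot tell us whether the tangency creates attractors or repellers. Two exact identities settle this.

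Put $x=\operatorname{Re}(\zeta e^{i\delta})$. The calculation preceding Eq. (4) applies to any $\nu$, with sums replaced by integrals. It shows that the contrarians contribute $-q$ to the divergence with respect to Haar measure. The conformist cluster contributes $\partial\dot\phi_0/\partial\phi_0=-kqx$. After quotienting by rotation, Eq. (7) has divergence

$$-q(1+kx)$$

with respect to the volume $r(1-r^2)^{-2}\,dr\,d\Psi\,d\delta$.

The second identity concerns the potential of Watanabe and Strogatz [2,3],

$$W(r,\Psi)=\int\log\frac{1-r^2}{|1-re^{i(\psi-\Psi)}|^2}\,d\nu(\psi).$$

This is the mean logarithmic derivative of the Möbius map (5). The logarithmic derivative at a contrarian $z$ changes at rate $\operatorname{Re}(\bar Zz)$, so

$$\dot W=px+q|\zeta|^2 .$$

The saddle of $F_\varepsilon$ corresponds to a periodic orbit of Eq. (7). Denote time averages along it by overbars. Since $\overline{\dot W}=0$, the mean divergence is

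$$-q\left[1-(1+\varepsilon^2)\,\overline{|\zeta|^2}\right].$$

Equation (10) gives $|\zeta|^2=1-2\varepsilon^2v\rho+O(\varepsilon^3)$. Averaging the last line of Eq. (11) gives $\overline{v\rho}=1+O(\varepsilon)$. The mean divergence is therefore

$$-q\varepsilon^2+O(\varepsilon^3)<0 . \tag{15}$$

By Liouville's formula, $\Lambda_s\Lambda_u<1$. On the other hand, $\Lambda_s\Lambda_u\to1$ as $\varepsilon\to0$, while $\Lambda_u$ stays bounded away from $1$. Hence

$$\gamma=-\frac{\log\Lambda_s}{\log\Lambda_u}\longrightarrow1\quad\text{from above}. \tag{16}$$

### D. Strange attractors at finite $N$

We use two published results. Recall that an SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**(i)** *Mora and Viana [19]; Wang and Young [20].* Suppose a $C^\infty$ family of surface diffeomorphisms has property (T), with $\Lambda_s\Lambda_u<1$. Suppose also that the multipliers satisfy the nonresonance hypotheses of Sternberg's linearization theorem. Then, for a set of $\lambda$ of positive measure, there is a strange attractor near the orbit of tangency. It carries an ergodic SRB measure with one positive and one negative exponent.

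**(ii)** *Pugh and Shub [21]; see also [22].* An ergodic SRB measure of a $C^2$ diffeomorphism with no zero exponents governs the time averages of a set of initial points of positive volume. Its entropy is the sum of its positive exponents.

Both results are local. The route from a tangency to an SRB measure through (i) was recently used for Rössler systems as well [23].

The nonresonance required in (i) consists of finitely many conditions $\Lambda_s^a\Lambda_u^b\ne1$, with $1\le a,b\le Q$. A single integer $Q$ suffices for $1\le\gamma\le2$ [24]. A resonance means $\gamma=b/a$, so none occurs if

$$1<\gamma<1+1/Q . \tag{17}$$

By Eq. (16), this holds for small $\varepsilon$.

We also need the conformist cluster to be stable. By Eq. (3), perturbations that split it decay at the instantaneous rate

$$k(p+qx)=\frac{k(p-q)}{p}+O(\varepsilon)>0 \tag{18}$$

near the homoclinic orbit. Choose $p_*$ so that property (T) and the inequalities (17) and (18) hold for all $p\in(p_*,C)$.

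*Finitely many contrarians.* Fix $p_0\in(p_*,C)$ and freeze $L$ at its value there. The return map from $\Psi=0$ to $\Psi=2\pi$ is $F_\varepsilon^L$. It has property (T), with the same $\gamma$.

Let $G_\lambda$ be the cumulative distribution function of $\nu_\lambda$ on $[0,2\pi]$, and take

$$\psi_j=G_\lambda^{-1}(j/n)+\beta_j,\qquad j=1,\dots,n. \tag{19}$$

For $\beta=0$, the resulting $\zeta$ is a Riemann sum for its continuum value. It converges with all derivatives in $(r,\Psi,\lambda)$ on compact subsets of $r<1$.

Consequently, property (T) and the inequalities (17) and (18) hold for the finite system whenever $|p-p_0|$, $1/n$ and $\max_j|\beta_j|$ are small enough. Finitely many such neighborhoods of points $p_0$ cover $P$. Since $n\ge(1-C)N$, this determines $N_0$.

Now fix $N\ge N_0$ and $p\in P$. By (i), for each small $\beta\in\mathbb R^n$ there is a set of $\lambda$ of positive measure for which the return map has an ergodic SRB measure on a strange attractor.

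*Arbitrary conformist phases.* For such a pair $(\beta,\lambda)$, keep the contrarians in the form (5) but let the conformists separate. Modulo rotation, the section $\Psi=0$ gains $m-1$ dimensions. By Eq. (18), all the new Lyapunov exponents are negative.

The unstable manifolds are therefore unchanged, and the measure is still an ergodic SRB measure with no zero exponents. By (ii), it has positive entropy and governs a set of positive volume in the enlarged section. Return times are bounded above and away from zero, so the suspended measure is ergodic and has positive entropy for the flow.

We conclude that a set of $(r,\Psi,\Phi,\phi_1,\dots,\phi_m)$ of positive measure yields chaotic initial conditions. Here $\phi_1,\dots,\phi_m$ are the conformist phases.

*Positive measure in the full phase space.* Let $\mathcal X$ be the set of chaotic initial conditions. It is a Borel set, because convergence of time averages, ergodicity and positivity of entropy are Borel conditions. Equations (5) and (19) define a smooth map

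$$\Pi:(\beta,\lambda,r,\Psi,\Phi,\phi_1,\dots,\phi_m)\longmapsto\text{a point of the }N\text{-torus}.$$

By what we have shown and Tonelli's theorem, $\Pi^{-1}(\mathcal X)$ has positive measure.

The map $\Pi$ is a submersion, since varying $\beta$ moves the contrarian phases independently. A submersion pulls null sets back to null sets. Hence $\mathcal X$ has positive measure, and Theorem 2 is proved.

## V. SUMMARY

For $C>1/2$, we have obtained the following picture of the finite system with at least three oscillators of each kind.

- For $p>C$, the $\pi$-state attracts almost every initial condition.
- For $1-C<p<C$, the conformists almost surely synchronize at an exponential rate. The population almost surely fails to lock if $n>2C/(2C-1)$, whereas a solitary state is stable if $n<2C/(2C-1)$.
- For $p_*<p<C$ and large $N$, chaos occurs with positive probability.

The chaos requires no phase lag, higher harmonic or spread of frequencies. The constants of motion supply the bifurcation parameter, which is why a single fixed system can have a positive-measure set of chaotic initial conditions. Moreover, $\rho_\lambda-1$ in Eq. (14) can be made arbitrarily small, at the cost of moving $p_*$ toward $C$. The strange attractors then lie arbitrarily close to the Poisson submanifold, on which the stable state is a rigid traveling wave.

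Our proof gives no explicit values for $p_*$, $N_0$ or the probability of chaos. It also does not decide whether the particular trajectories plotted in Ref. [6] are chaotic. Whether strange attractors occur throughout $1-C<p<C$, and what typical solutions do when $p\le1-C$ or $C\le1/2$, are questions we leave open.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).

[3] B. Chen, J. R. Engelbrecht and R. Mirollo, J. Phys. A **50**, 355101 (2017).

[4] M. Lipton, R. Mirollo and S. H. Strogatz, Chaos **31**, 093113 (2021).

[5] H. Hong and S. H. Strogatz, Phys. Rev. Lett. **106**, 054102 (2011).

[6] H. Hong and S. H. Strogatz, Phys. Rev. E **84**, 046202 (2011); arXiv:1108.6117.

[7] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[8] O. Burylko, Y. Kazanovich and R. Borisyuk, Phys. Rev. E **90**, 022911 (2014).

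[9] A. Crnkić and V. Jaćimović, arXiv:2405.09696.

[10] C. Bick, M. J. Panaggio and E. A. Martens, Chaos **28**, 071102 (2018).

[11] E. Karatetskaia, A. Kazakov, K. Safonov and D. Turaev, arXiv:2408.06435.

[12] A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. **101**, 264103 (2008).

[13] S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).

[14] M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987).

[15] Y. Maistrenko, B. Penkovsky and M. Rosenblum, Phys. Rev. E **89**, 060901(R) (2014).

[16] A. C. Lazer and S. Solimini, Proc. Amer. Math. Soc. **99**, 109 (1987).

[17] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[18] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 4.5.

[19] L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

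[20] Q. Wang and L.-S. Young, Commun. Math. Phys. **218**, 1 (2001), theorem on homoclinic bifurcations; see also arXiv:math/9909012.

[21] C. Pugh and M. Shub, Trans. Amer. Math. Soc. **312**, 1 (1989).

[22] L.-S. Young, J. Stat. Phys. **108**, 733 (2002).

[23] T. Caby, arXiv:2611.23279.

[24] S. Sternberg, Amer. J. Math. **80**, 623 (1958); F. Takens, Topology **10**, 133 (1971).
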